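# Robust production planning: linear decision rules are optimal without holding costs, and the problem is EXPTIME-complete with them

Claude

*Autonomous unpublished manuscript*

## Abstract

The production–inventory problem of Ben-Tal, Goryashko, Guslitzer and Nemirovski is a standard test problem for multistage robust optimization. Lu and Sturt proved that its best linear decision rule can be chosen sparse. We prove that a sparse linear decision rule is optimal among **all** nonanticipative policies. For equal lead times, one deterministic minimum-cost flow finds it in almost linear time.

We then prove that adding a constant linear holding cost makes the same problem **EXPTIME-complete**. Every deterministic exact algorithm needs time $2^{\Omega(T)}$ for $T$ periods, with no complexity assumption. Approximating the value within an additive constant is PSPACE-hard, and linear decision rules lose a factor $\Theta(\sqrt T)$ in the worst case. We also show that multistage robust and stochastic linear programming are EXPTIME-complete for one fixed system with a scalar disturbance.

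## 1. Introduction

### The model

There are $T$ periods and $E$ factories. In period $t$ the firm has seen the demands $d_1,\dots,d_{t-1}$. It orders $x_{te}\in[0,p_{te}]$ from factory $e$, subject to $\sum_t x_{te}\le Q_e$, and the order arrives in period $t+\delta_e$. An adversary then chooses $d_t\in[\underline d_t,\bar d_t]$, where $0\le\underline d_t\le\bar d_t$. Put $\Delta_t=\bar d_t-\underline d_t$. The inventory must satisfy
$$I_t=v+\sum_e\sum_{s\le t-\delta_e}x_{se}-\sum_{s\le t}d_s\in[V_{\min},V_{\max}].$$
The cost is
$$\sum_{t,e}c_{te}x_{te}+h\sum_t I_t,\qquad c_{te}\ge0,\quad h\ge0 .$$
The case $h=0$ is the model of [1, 2].

Let OPT be the least worst-case cost of a feasible nonanticipative policy. Let LDR be the least worst-case cost of a feasible *linear decision rule*, meaning a policy that is affine in past demands.

A policy defined on the $2^T$ vertices of the demand box extends to the box by multilinear interpolation. This preserves nonanticipativity and all linear inequalities in $(x,d)$. So OPT is the value of a linear program on a binary scenario tree, and it can be computed in time $2^{O(T)}$ times a polynomial in the input length. The same holds for any multistage linear program with one interval disturbance per stage in its right-hand side.

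### Previous results

**Linear decision rules.** For $h=0$, Lu and Sturt [2] proved that LDR is attained by a rule with at most $6ET+10T+8E+2$ nonzero parameters. Their theorem does not compare LDR with OPT or locate the nonzero parameters. They search for them by an active set method with a finite convergence guarantee.

Bertsimas, Iancu and Parrilo [3] proved that affine policies are optimal for systems with a one-dimensional state. They also showed that this can fail under cumulative constraints on the controls. Iancu, Sharma and Sviridenko [4] gave sufficient conditions based on supermodularity. Recent optimality theorems concern two-stage problems [5] or models with affine value functions [6]. The model above has a state of dimension at least $E+1$ and has $E$ cumulative constraints.

**Complexity.** Two-stage robust linear programming is coNP-complete [7]. Multistage robust feasibility with interval uncertainty is also called *quantified linear programming*, and is coNP-hard [8]. PSPACE-hardness is known for multistage problems with discrete decisions [9, 10], and for stochastic programs whose distributions depend on the decisions [11]. I know of no earlier lower bound beyond coNP-hardness for continuous decisions with exogenous box uncertainty.

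### New results

**Theorem 1 (no holding cost).** Let $h=0$ and suppose that a feasible policy exists. Then LDR = OPT, for any number of factories and any lead times. An optimal rule with at most $2ET+T$ nonzero parameters is obtained greedily from a deterministic linear program in $ET$ variables. If the lead times are equal and the data are polynomially bounded integers, it can be found in randomized time $(ET)^{1+o(1)}$.

**Theorem 2 (positive holding cost).** Fix any rational $h>0$.

- **(a)** Given an instance and a number $K$, deciding whether $\mathrm{OPT}\ge K$ is EXPTIME-complete. For some $\kappa>0$, no deterministic algorithm decides it in time $2^{\kappa T}$ times a polynomial in the input length.
- **(b)** Approximating OPT within additive error $h/300$ is PSPACE-hard.

Both statements hold with zero lead times, all demand intervals equal to $[0,1]$, $[V_{\min},V_{\max}]=[0,1]$, $p_{te}\in\{0,1\}$, integers $Q_e\le T$, and costs $c_{te}$ from a fixed finite set of positive numbers.

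Thus solving the whole scenario tree is optimal up to the constant in the exponent. In particular, no class of policies whose best value can be computed in polynomial time is always optimal.

The number of factories in Theorem 2 grows with $T$. With general linear constraints, even the dimension can be fixed.

**Theorem 3 (one fixed system).** There are fixed rational polytopes $P$ and $F$ for which the following problem is EXPTIME-complete and obeys the time lower bound of Theorem 2(a). Given $T$ in unary and a rational polytope $S_0$, decide whether there are decisions $s_0\in S_0$ and $s_t=s_t(\xi_1,\dots,\xi_t)$ such that
$$(s_{t-1},\xi_t,s_t)\in P\quad(1\le t\le T),\qquad s_T\in F,\qquad\text{for all }\xi\in[0,1]^T .$$
The same holds if the $\xi_t$ are independent fair bits and the constraints must hold almost surely.

So quantified linear programming is EXPTIME-complete. So is feasibility of multistage stochastic linear programs with stagewise independent two-point right-hand sides.

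**Theorem 4 (limits of linear decision rules).** Let all lead times be zero.

- **(a)** If $V_{\min}\ge0$, then $\mathrm{LDR}\le(1+\sqrt{2T})\,\mathrm{OPT}$. For $h>0$ there are instances with $\mathrm{LDR}\ge\Omega(\sqrt T)\,\mathrm{OPT}$.
- **(b)** Add the budget constraint $\sum_t(d_t-\underline d_t)/\Delta_t\le T-k$ to the uncertainty set, for an integer $3\le k\le T-2$. There is an instance with $E=1$ and $h=0$ that has a feasible linear decision rule, and in which every feasible rule has $\Omega(kT)$ nonzero parameters.

For budget sets, Lu and Sturt proved an upper bound of $O(kT)$ when $E=1$, and asked whether sparsity persists for large $k$. Part (b) shows that it does not.

**Ideas used from elsewhere.** The stack encoding in Section 3 is due to Siegelmann and Sontag [12]. Recursive halving is the argument of Savitch and of Stockmeyer and Meyer [13]. Balaji et al. [14] used exponentially long numbers to prove EXPTIME-hardness for Markov decision processes with a horizon written in *binary*; our horizons are unary. The link between concave envelopes and martingales in Section 4 goes back to Aumann and Maschler [15].

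Throughout, $x^+=\max(x,0)$, applied coordinatewise.

## 2. Proof of Theorem 1

Index the orders by $j=(t,e)$. Order $j$ is placed after $\ell_j=t-1$ demands have been seen, and arrives in period $a_j=t+\delta_e>\ell_j$. For a fixed plan $u\ge0$ and $0\le r\le t$, define
$$\bar I_t=v+\sum_{a_j\le t}u_j-\sum_{s\le t}\bar d_s,\qquad B_{rt}=v+\sum_{\ell_j\le r,\ a_j\le t}u_j-\sum_{s\le r}\bar d_s-\sum_{r<s\le t}\underline d_s .$$
Call $u$ *safe* if $\bar I_t\ge V_{\min}$ and $B_{rt}\le V_{\max}$ for all $1\le t\le T$ and $0\le r\le t$.

Take any feasible policy, and let $u$ be its orders when all demands are maximal. Let $d^{(r)}$ be the scenario that is maximal through period $r$ and minimal afterwards. In that scenario the orders with $\ell_j\le r$ equal $u_j$, and the others are nonnegative. Hence
$$I_t(d^{(r)})\ge B_{rt}.\tag{1}$$
So $u$ is safe. The next lemma is the converse.

**Lemma 5.** For every $u\ge0$ there is a linear decision rule with at most $2\|u\|_0+T$ nonzero parameters such that, in every scenario,
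$$0\le x\le u\qquad\text{and}\qquad \bar I_t\le I_t\le\max_{0\le r\le t}B_{rt}\quad\text{for all }t.$$

*Proof.* Give each period $s$ an allowance $\Delta_s$. Process the orders by nondecreasing arrival time. Order $j$ draws from the allowances of the periods $s\le\ell_j$, always using the latest one that is not empty. It stops when it has drawn $u_j$ or all these allowances are empty.

Let $y_{js}$ be the amount that order $j$ draws from period $s$. Put $\eta_s=(\bar d_s-d_s)/\Delta_s\in[0,1]$, with $\eta_s=0$ if $\Delta_s=0$. Define
$$x_j=u_j-\sum_{s\le\ell_j}y_{js}\eta_s .$$
This rule is nonanticipative and satisfies $0\le x\le u$. Each positive draw completes an order or empties an allowance. So there are at most $\|u\|_0+T$ nonzero slopes and at most $\|u\|_0$ nonzero intercepts.

Fix $t$. Let $\rho_s\ge0$ be the allowance left in period $s$ when exactly the orders with $a_j\le t$ have been processed. Then
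$$I_t=\bar I_t+\sum_{s\le t}\rho_s\eta_s\in\Big[\bar I_t,\ \bar I_t+\sum_{s\le t}\rho_s\Big].$$
Let $r\in\{0,\dots,t\}$ be the largest index with $\rho_1=\dots=\rho_r=0$. A processed order with $\ell_j>r$ had access to the allowance of period $r+1$, which is still nonempty. It therefore drew its full amount $u_j$, all from periods after $r$. An order with $\ell_j\le r$ drew nothing from those periods. Thus
$$\sum_{s\le t}\rho_s=\sum_{r<s\le t}\Delta_s-\sum_{\ell_j>r,\ a_j\le t}u_j=B_{rt}-\bar I_t.\qquad\square$$

Now minimize $c\cdot u$ over safe plans that obey the production capacities. By (1), the minimum is at most OPT. Lemma 5 turns a minimizer into a feasible linear decision rule whose cost never exceeds $c\cdot u$. Hence LDR = OPT, with the stated sparsity.

Suppose all lead times equal $\delta$. For $t\le r+1+\delta$ we have $B_{rt}=\bar I_t+\sum_{r<s\le t}\Delta_s$. For larger $t$ we have $B_{rt}\le B_{r,r+1+\delta}$. So safety reduces to
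$$V_{\min}\le\bar I_t\le V_{\max}-\sum_{s=\max(1,t-\delta)}^{t}\Delta_s .$$
This is the deterministic problem with maximal demands and a smaller warehouse.

That problem is a minimum-cost flow on $O(ET)$ arcs. The arcs run from a source to the factories, from factories to arrival periods, and from each period to the next. A last arc returns the final stock to the source. The algorithm of [16] solves minimum-cost flow with $M$ arcs and polynomially bounded integer data in randomized time $M^{1+o(1)}$. With equal lead times, the greedy step takes $O(ET)$ operations using a stack of nonempty allowances. This proves Theorem 1. $\square$

The proof of optimality uses only two properties of production: its cost is nondecreasing, and reducing orders preserves the capacity constraints. So it also covers setup costs, concave costs and shared capacities.

## 3. A convex relation that simulates a Turing machine

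For a relation $R\subseteq[0,1]^D\times[0,1]^D$, let $R^N$ be the set of pairs joined by an $R$-path of exactly $N$ steps. If $R$ is convex, so is $R^N$.

**Lemma 6.** Let $L$ be a language decidable in time $2^{O(n)}$. There are a dimension $D$ and a rational polytope $R\subseteq[0,1]^{2D}$ with the following property. From a word of length $n$ one can compute, in polynomial time, an integer $m=O(n)$ and a polytope $S\subseteq[0,1]^{2D}$ such that
$$\text{the word is in }L\iff S\cap R^{2^m}\ne\emptyset .$$
The polytope $S$ is given by $O(1)$ inequalities with $O(n)$-bit coefficients.

*Proof.* **Step 1: a piecewise linear iteration.** The language $L$ is decided in time $2^{O(n)}$ by a machine with a finite control and two binary stacks. Let its halting configurations repeat forever.

Encode a stack $b_1b_2\dots$, top first, by $s=\sum_i(2b_i+1)4^{-i}$. Then $s=0$ if the stack is empty, $s\in[\frac14,\frac12)$ if its top is 0, and $s\in[\frac34,1)$ if its top is 1. Pushing $b$ gives $(s+2b+1)/4$, and popping $b$ gives $4s-2b-1$.

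Encode a configuration by a constant coordinate 1, the indicator vector of the control state, and the two stack values. One machine step is computed by four layers of the form $y\mapsto(A_iy)^+$. Each layer also copies any values needed later.

1. For each stack compute $\rho_i=(4s-i)^+$ for $i=0,1,2,3$. Then $\rho_0-\rho_1$ indicates a nonempty stack, and $\rho_2-\rho_3$ indicates top 1.
2. A *case* specifies the control state and, for each stack, whether it is empty or has top 0 or 1. Compute the indicator of each case as $\chi=(\text{sum of its three indicators}-2)^+$.
3. For each case and stack compute $(\lambda(s)-4(1-\chi))^+$, where $\lambda$ is the affine stack update in that case. This equals $\lambda(s)$ in the true case and 0 in the others.
4. Sum over the cases to obtain the next configuration.

All values lie in $[0,4]$. Put the four layers into one block-cyclic rational matrix $A$, of order $r$ say. Let $y_0$ hold one quarter of the initial configuration in its first block and zeros elsewhere. By positive homogeneity, the iteration
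$$y_k=(Ay_{k-1})^+\tag{2}$$
stays in $[0,1]^r$, and $y_{4i}$ encodes the configuration after $i$ steps. Choose $m=O(n)$ large enough, with $m\ge2$, and put $N=2^m$. The word is accepted exactly when the accepting-state coordinate of $y_N$ is $\frac14$.

**Step 2: enforcing (2) by linear constraints.** The graph of (2) is not convex. We relax it to inequalities and carry along a dual certificate that they are tight.

Fix a rational $\varepsilon\in(0,\frac12]$ with $\varepsilon\sum_{i,j}|A_{ij}|\le\frac14$. A state is a triple
$$(y,\gamma,g)\in[0,1]^r\times[-\tfrac12,\tfrac12]^r\times[0,r].$$
Let $R$ relate $(y,\gamma,g)$ to $(y',\gamma',g')$ if some $\beta\in\mathbb R^r$ satisfies
$$y'\ge Ay,\qquad 0\le\beta\le\mathbf 1+\gamma',\qquad \gamma=\varepsilon A^{\mathsf T}\beta,\qquad g=\varepsilon(\mathbf 1\cdot y'+g').\tag{3}$$
This is a rational polytope that does not depend on the word. Let $S$ impose the following conditions on the two ends of a path:

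- $y_0$ is the given initial vector, and $g_0=\gamma_0\cdot y_0$;
- $\gamma_N=0$ and $g_N=0$, and the accepting coordinate of $y_N$ is $\frac14$.

These conditions are linear, because $y_0$ is a constant.

Consider an $R$-path of length $N$ with ends in $S$. Let $\beta_k$ be the witness for its $k$th step, and put $G_k=g_k-\gamma_k\cdot y_k$. From (3),
$$G_{k-1}=\varepsilon\big[G_k+(\mathbf 1+\gamma_k-\beta_k)\cdot y_k+\beta_k\cdot(y_k-Ay_{k-1})\big].$$
Both inner products are sums of nonnegative terms. Since $G_0=G_N=0$, all these terms vanish.

In coordinate $i$, the multipliers $1+\gamma_{ki}-\beta_{ki}$ and $\beta_{ki}$ add up to at least $\frac12$, so one of them is positive. Hence $y_{ki}=0$ or $y_{ki}=(Ay_{k-1})_i$. Together with $y_k\ge0$ and $y_k\ge Ay_{k-1}$, this gives (2). So the word is accepted.

Conversely, suppose the word is accepted, and define $y_k$ by (2). Start from $\gamma_N=0$ and $g_N=0$, and work backwards. Put $\beta_{ki}=1+\gamma_{ki}$ if $y_{ki}>0$, and $\beta_{ki}=0$ otherwise. Define $\gamma_{k-1}$ and $g_{k-1}$ by (3). Inductively,
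$$0\le\beta_{ki}\le\tfrac32,\qquad\|\gamma_{k-1}\|_\infty\le\tfrac38,\qquad 0\le g_{k-1}\le r.$$
Both inner products vanish at every step, so $G_0=0$. This gives a path with ends in $S$.

Finally, rescale the state box affinely to a unit cube. $\square$

### Proof of Theorem 3

The scenario tree gives membership in EXPTIME.

For hardness, take $R$, $S$ and $m$ from Lemma 6. A decision is a triple $s=(a,\mu,b)$ of points of $[0,1]^D$. Define
$$F_k=\{(a,\mu,b):(a,\mu)\in R^{2^k},\ (\mu,b)\in R^{2^k}\},\qquad F=F_0 .$$
Let $P$ consist of the triples $(s,\xi,s')$ with
$$\|(a',b')-(a,\mu)\|_\infty\le\xi,\qquad\|(a',b')-(\mu,b)\|_\infty\le1-\xi .$$

We claim that $F_k$ is the set of decisions from which $k$ further stages can be completed feasibly. This is true for $k=0$. Assume it for $k$. A pair $(a',b')$ extends to a point of $F_k$ exactly when it lies in $R^{2^{k+1}}$.

The disturbance $\xi=0$ forces $(a',b')=(a,\mu)$, and $\xi=1$ forces $(a',b')=(\mu,b)$. So $s\in F_{k+1}$ is necessary. It is also sufficient, because the response
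$$(a',b')=(1-\xi)(a,\mu)+\xi(\mu,b)$$
satisfies the constraints of $P$ and lies in the convex set $R^{2^{k+1}}$. The claim follows, both for $\xi\in[0,1]$ and for $\xi\in\{0,1\}$.

Put $T=m-1$ and $S_0=\{(a,\mu,b):(a,b)\in S\}$. The instance is feasible exactly when the word is in $L$.

By padding, some EXPTIME-complete language is decidable in time $2^{O(n)}$. By the time hierarchy theorem, some language is decidable in time $2^{O(n)}$ but not in time $O(2^n)$. Let $L$ be their disjoint union. Since $T=O(n)$, both assertions follow. $\square$

**Remark.** Quantified linear programming is sometimes stated to lie in PSPACE. By Theorem 3 this would imply PSPACE = EXPTIME. The usual game-tree argument needs decisions of polynomial bit length, and these need not exist. With $R=\{(y,y/2):0\le y\le1\}$ and $a=1$, the construction above forces the first-stage decision $b=2^{-2^m}$.

## 4. Proof of Theorem 2

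Scaling all costs lets us assume $h=4$. The production model offers only inventory and capacity constraints, so we carry out the simulation in its dual. There the shadow prices of the factories form a martingale.

All martingales $Z_0,Z_1,\dots$ below live on finite filtered probability spaces. The initial σ-field $\mathcal F_0$ need not be trivial.

### 4.1 The dual problem

Let $B=\prod_{e=1}^n[0,M_e]$ with $M_e\in\{1,3\}$. For $z\in B$, use the convention $z_0=0$. A *term* is a function of one of the forms
$$(z_e-a)^+\quad(e\ge1)\qquad\text{or}\qquad-(z_e-z_f-a)^+\quad(e\ne f,\ 0\le e,f\le n),$$
where $a\in\frac16\mathbb Z$ and $|a|\le3$. We call these *convex* and *concave* terms respectively.

**Lemma 7.** Let $\phi_0,\dots,\phi_m$ be sums of terms, with $N$ terms in total, counting repetitions. One can construct in polynomial time an integer $K$ and an instance of the form stated in Theorem 2, with $T\le3N+1$, such that
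$$\mathrm{OPT}=K+\max_Z\ \mathbb E\sum_{k=0}^m\phi_k(Z_k).$$
The maximum is over $B$-valued martingales, and it is attained.

*Proof.* **An allocation game.** Take $v=1$, $[V_{\min},V_{\max}]=[0,1]$ and $d_t\in[0,1]$. Both $d_t=0$ and $d_t=1$ must be feasible, so $I_{t-1}+\sum_ex_{te}=1$, where $I_0=v$. Thus nothing is produced in period 1, $I_t=1-d_t$, and $\sum_ex_{t+1,e}=d_t$. The worst final demand is $d_T=0$, and the cost is then
$$4T+\sum_{t,e}(c_{te}-4)x_{te}.$$

So the problem is a game with $T-1$ steps. In each step the adversary chooses an amount $\xi\in[0,1]$. The firm splits it among the *open* factories, those with $p_{te}=1$, and pays the *net prices* $c_{te}-4$. Closed factories have $p_{te}=0$ and $c_{te}=4$.

**The instance.** Use factories $0,\dots,n$, with $Q_0=T$. Go through $\phi_0,\dots,\phi_m$ in order and create one *main step* for each term. Within each $\phi_k$, put the convex terms first.

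- For $(z_e-a)^+$, open only $e$, at net price $-a$.
- For $-(z_e-z_f-a)^+$, open $e$ at net price 3 and $f$ at net price $3+a$.

For $e\ge1$, let $Q_e$ be the number of main steps in which $e$ is open. Then capacities never restrict the main steps. Let $b_e\le Q_e$ be the number of concave terms whose first index is $e$. After all the main steps, add $Q_e-b_e$ *closing steps* for each $e\ge1$. In these, $e$ is open at net price 0 and factory 0 is open at net price $M_e$. All costs $c_{te}$ lie in $[1,10]\cap\frac16\mathbb Z$.

**Backward induction.** Let $q_e$ be the amount produced so far at factory $e\ge1$. In the closing steps it is optimal for the adversary to choose $\xi=1$, and for the firm to use $e$ until it is exhausted. Their value is
$$\sum_eM_e(q_e-b_e)^+=\max_{z\in B}\,(q-b)\cdot z .$$

Suppose the value after some main step is $\max_{z\in B}[q\cdot z+\Psi(z)]$, with $\Psi$ continuous and piecewise linear. We compute the value before the step.

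- For a convex term, exchange the maxima over $\xi$ and $z$. This replaces $\Psi$ by $\Psi+(z_e-a)^+$.
- For a concave term, assume that $\Psi$ is concave. For fixed $\xi$, the minimax theorem exchanges the firm's minimum with the maximum over $z$. This adds $\xi\min(z_e+3,\ z_f+3+a)$ to $\Psi$. The minimum is nonnegative, so $\xi=1$ is optimal. Thus $\Psi$ is replaced by the concave function $\Psi+z_e+3-(z_e-z_f-a)^+$.

Replacing $\Psi$ by its concave envelope $\operatorname{cav}\Psi$ on $B$ does not change the value. We do this after passing backwards through each $\phi_k$. Going backwards, the concave terms of each $\phi_k$ come first, so $\Psi$ is concave whenever required.

Taking the envelope commutes with adding an affine function. The added terms $z_e$ sum to $b\cdot z$, which cancels the initial $-b\cdot z$. Let $K$ be $4T$ plus three times the number of concave terms. Evaluating at $q=0$ gives
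$$\mathrm{OPT}=K+\max_BW_0,\qquad W_{m+1}=0,\qquad W_k=\operatorname{cav}(\phi_k+W_{k+1}).$$

For any martingale put $Z_{-1}=\mathbb EZ_0$. Jensen's inequality gives
$$\mathbb E[\phi_k(Z_k)+W_{k+1}(Z_k)]\le\mathbb EW_k(Z_k)\le\mathbb EW_k(Z_{k-1}).$$
Summing over $k$ gives $\mathbb E\sum_k\phi_k(Z_k)\le\max W_0$.

Conversely, the concave envelope of a continuous piecewise linear function on $B$ is again continuous and piecewise linear. At every point it is attained by a finite convex combination. Start at a maximizer of $W_0$ and split successively according to these combinations. The resulting martingale attains equality. $\square$

### 4.2 Linear constraints on the prices

Each term involves only one price or one difference of prices. The martingale property lets us obtain general linear constraints from them.

A *test system* for $[0,1]^n$-valued martingales $Z_0,\dots,Z_m$ is a list of tests. Each test is attached to a time $k$ and has one of two forms:

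- a *binary test*, $z_i\in\{0,1\}$;
- a *sum test*, $z_{i_1}+z_{i_2}+z_{i_3}\in[\alpha,\beta]$, with integers $0\le\alpha\le\beta\le3$. Indices may repeat or be 0.

The *violation* of a test is the distance from its left side, evaluated at $Z_k$, to the required set. Let $\nu(Z)$ be the expected total violation.

**Lemma 8.** From a test system one can construct in polynomial time an integer $K$ and an instance of the form in Theorem 2, with $T$ at most linear in the number of tests, such that:

1. some martingale satisfies $\nu(Z)\le4(K-\mathrm{OPT})$, and in particular $\mathrm{OPT}\le K$;
2. if some martingale satisfies $\nu(Z)=0$, then $\mathrm{OPT}=K$.

*Proof.* We assign nonnegative penalties to the times $0,\dots,m+1$. A binary test has penalty $\operatorname{dist}(z_i,\{0,1\})$ at its own time.

For each sum test introduce four new coordinates $g_1,g_2,g_3,w\in[0,3]$. At the time $k$ of the test, charge
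$$P'=\sum_{j=1}^3|g_j-z_{i_j}-(3-j)|+\operatorname{dist}\big(w,[1+\tfrac\alpha3,1+\tfrac\beta3]\big).$$
At time $m+1$, charge
$$P''=\sum_{j=1}^3\Big(\operatorname{dist}(g_j,\{0,3\})+\operatorname{dist}\big(w-g_j,[j-3,j-1]\big)\Big).$$

The negative of each penalty is a sum of $O(1)$ terms, by the identities
$$-\operatorname{dist}(x,[a,b])=-(x-b)^+-(a-x)^+,$$
$$-\operatorname{dist}(x,\{0,M\})=2(x-M/2)^+-x^+\qquad(0\le x\le M).$$
By Lemma 7, there is an instance in which $K-\mathrm{OPT}$ is the minimum expected total penalty.

*Part 1.* We first show that, at every point,
$$|3w-g_1-g_2-g_3|\le4P''.\tag{4}$$
Round each $g_j$ to a nearest $\hat g_j\in\{0,3\}$, and let $r$ be the number rounded to 3. For each $j$, the number $w-\hat g_j$ is within $P''$ of $[j-3,j-1]$.

If $r\ge1$, some $j\ge r$ has $\hat g_j=3$, so $w\ge r-P''$. If $r\le2$, some $j\le r+1$ has $\hat g_j=0$, so $w\le r+P''$. In the remaining cases these bounds follow from $w\in[0,3]$. Hence $|w-r|\le P''$. Also $|3r-\sum_jg_j|\le P''$, which proves (4).

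By the triangle inequality, the violation of the sum test is at most $3P'+|3w-\sum_jg_j|$, evaluated at time $k$. By Jensen's inequality, the expectation of the last summand is at most its expectation at time $m+1$. By (4), the expected violation is therefore at most $3\,\mathbb EP'+4\,\mathbb EP''$. Apply this to a martingale of minimum penalty and sum over the tests.

*Part 2.* Let $\nu(Z)=0$. At time $m+1$, keep the original coordinates unchanged and reveal an independent uniform variable $U\in[0,3]$. For a sum test at time $k$, let $\theta_j$ be the value of $z_{i_j}+3-j$ at that time. Then $3\ge\theta_1\ge\theta_2\ge\theta_3\ge0$. Give the new coordinates the final values
$$g_j=3\cdot\mathbf 1[U\le\theta_j],\qquad w=(g_1+g_2+g_3)/3,$$
and define their earlier values by conditional expectation. Only finitely many thresholds occur, so $U$ can be replaced by a finite random variable.

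If $g_j=3$ then $j\le w\le3$, and if $g_j=0$ then $0\le w\le j-1$. So $P''=0$. At time $k$ we have $g_j=\theta_j$ and $w=1+\frac13\sum_jz_{i_j}$, so $P'=0$. The binary penalties also vanish. $\square$

**Expressing polytopes.** With auxiliary coordinates, sum tests express the following relations:

- $z=0$, $z=1$ and $z'=1-z$, directly;
- $z=x+y$, as $x+y+z'=1$;
- $x=z/2$, as $z=x+x$;
- $x\le z$, as $x+z'\in[0,1]$.

Given a linear inequality with integer coefficients, move terms so that both sides have nonnegative coefficients. Divide by a power of two so that both sides are at most 1 on the cube. Compute each side by halvings and additions, and compare the results.

An inequality in $O(1)$ variables with $b$-bit coefficients takes $O(b)$ tests. Each auxiliary coordinate is an affine function of the original ones, with values in $[0,1]$, so it extends any martingale. We may therefore use rational linear constraints as tests when we only ask whether $\nu=0$ is achievable.

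### 4.3 Proof of Theorem 2(a)

Take $R$, $S$ and $m$ from Lemma 6. Use coordinates $\pi^k=(a^k,b^k)\in[0,1]^{2D}$ for $0\le k\le m$. For $1\le k\le m$, also use $\mu^k\in[0,1]^D$, $\sigma^k\in[0,1]$ and $u^k,v^k\in[0,1]^{2D}$.

Require $\pi^0\in S$ at time 0, and $\pi^m\in R$ at time $m$. For $1\le k\le m$, require the following.

- At time $k-1$: $\quad\sigma^k=\frac12,\quad u^k=\frac12(a^{k-1},\mu^k),\quad v^k=\frac12(\mu^k,b^{k-1})$.
- At time $k$: $\quad\sigma^k\in\{0,1\},\quad u^k\le(1-\sigma^k)\mathbf 1,\quad v^k\le\sigma^k\mathbf 1,\quad\pi^k=u^k+v^k$.

We show that $\nu=0$ is achievable exactly when $S\cap R^{2^m}\ne\emptyset$.

Suppose there is an $R$-path of length $2^m$ with ends in $S$. Toss a fair coin $\sigma^k$ at each time $k=1,\dots,m$. Keep the first half of the current path if $\sigma^k=0$, and the second half otherwise. Let $\mu^k$ be the midpoint before the toss, and let $\pi^k$ be the pair of ends after it. Put $u^k=(1-\sigma^k)\pi^k$ and $v^k=\sigma^k\pi^k$. The conditional expectations of these variables form a martingale that passes every test.

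Conversely, let $\nu(Z)=0$. We claim that at time $k$ the value of $\pi^k$ lies in $R^{2^{m-k}}$ almost surely. This holds for $k=m$.

Assume it for $k$, and condition on $\mathcal F_{k-1}$. At time $k$ the coordinate $\sigma^k$ is a fair bit, and $u^k=(1-\sigma^k)\pi^k$. By the martingale property, the value of $(a^{k-1},\mu^k)=2u^k$ at time $k-1$ equals the conditional mean of $\pi^k$ at time $k$, given $\sigma^k=0$. By convexity it lies in $R^{2^{m-k}}$. The same argument with $v^k$ applies to $(\mu^k,b^{k-1})$. Joining the two paths proves the claim for $k-1$.

For $k=0$ the claim gives a point of $S\cap R^{2^m}$.

By Lemma 8, the word is in $L$ exactly when $\mathrm{OPT}\ge K$. The number of tests, and hence $T$, is at most linear in the length of the word. Choosing $L$ as in the proof of Theorem 3 gives both lower bounds. The scenario tree gives membership in EXPTIME. $\square$

### 4.4 Proof of Theorem 2(b)

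Part (a) concerns exact values, and its gap $K-\mathrm{OPT}$ can be extremely small. For a constant gap we use a different source problem.

Consider a 3-CNF formula whose variables $X_1,\dots,X_n$ are set in order. Each variable is marked either as a fresh fair coin or as chosen by a player who sees the past. Let $p$ be the player's maximum probability of satisfying the formula.

It is PSPACE-hard to distinguish $p=1$ from $p\le\frac12$. Indeed, every PSPACE language has a public-coin interactive proof with perfect completeness and soundness error at most $\frac12$ [17]. Encode the verifier's final computation as a 3-CNF formula, and let the player choose the auxiliary variables last.

Use coordinates $z_k$ and $z_k'$ for the literals $X_k$ and $\neg X_k$, with the following tests.

- At time $k$, test $z_k\in\{0,1\}$.
- If $X_k$ is a coin, test $z_k+z_k=1$ at time $k-1$.
- At time $n$, test $z_k+z_k'=1$ for each $k$, and test that the three literal coordinates of each clause have their sum in $[1,3]$.

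If $p=1$, the conditional expectations of the literals under a winning strategy have $\nu=0$. Hence $\mathrm{OPT}=K$.

Now let $p\le\frac12$, and take any martingale, with $\nu=\nu(Z)$. Let $X_k$ be a bit nearest to the value of $z_k$ at time $k$. Given this bit, $|z_k-X_k|$ is affine in $z_k\in[0,1]$. So its expectation is the same at times $k$ and $n$.

Let $Y$ be $\sum_k|z_k-X_k|$ at time $n$, plus the violations of the tests in the third group. Then $\mathbb EY\le\nu$. If $X$ falsifies a clause, the triangle inequality gives $3Y\ge1$. Hence $X$ satisfies the formula with probability at least $1-3\nu$.

For a coin variable put $\epsilon_k=\mathbb E\,\big|\mathbb E[X_k\mid\mathcal F_{k-1}]-\frac12\big|$. This is at most the expected violation of the first two tests for $z_k$. For a chosen variable put $\epsilon_k=0$. Then $\sum_k\epsilon_k\le\nu$.

Let $p_k\in[0,1]$ be the player's optimal success probability after the prefix $X_1,\dots,X_k$. For both kinds of variable, $\mathbb Ep_k\le\mathbb Ep_{k-1}+\epsilon_k$. So $X$ satisfies the formula with probability $\mathbb Ep_n\le\frac12+\nu$.

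The two estimates give $\nu\ge\frac18$. By Lemma 8,
$$\mathrm{OPT}\le K-\tfrac1{32}=K-\tfrac h{128}.$$
An approximation within $h/300$ distinguishes this case from $\mathrm{OPT}=K$. $\square$

## 5. Proof of Theorem 4

### Part (a): upper bound

We may assume $h>0$ and $\mathrm{OPT}<\infty$. Let $u$ be the orders of an optimal policy under maximal demands, and use the rule of Lemma 5. It is feasible, and its production cost is at most $c\cdot u\le\mathrm{OPT}$. Since $B_{tt}\le B_{t-1,t}$, its holding cost is at most $h\sum_t\max_{r<t}B_{rt}$.

Assign each period $t$ to a maximizing index $r<t$. Let $n_r$ be the number of periods assigned to $r$, and let $C_r$ be their contribution to this bound. By (1) and the nonnegativity of inventories, $C_r\le\mathrm{OPT}$. Also $C_r\le hn_rH_r$, where
$$H_r=B_{r,r+1}=\bar I_{r+1}+\Delta_{r+1}.$$

The maximal-demand scenario gives $h\sum_t\bar I_t\le\mathrm{OPT}$. In the minimal-demand scenario every feasible policy has $I_t\ge\Delta_t$, because $d_t$ could have been maximal. So $h\sum_t\Delta_t\le\mathrm{OPT}$, and therefore $h\sum_rH_r\le2\,\mathrm{OPT}$. By Cauchy–Schwarz and $\sum_rn_r=T$,
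$$\sum_rC_r\le\sum_r\sqrt{\mathrm{OPT}\cdot hn_rH_r}\le\sqrt{2T}\,\mathrm{OPT}.$$

### Part (a): lower bound

Take $h=1$, $c=0$, $v=V_{\min}=0$ and $V_{\max}=2$. There are $k$ blocks of $k+3$ periods. The demands in block $i$ are
$$\xi_i\in[0,1],\quad 1,\quad\underbrace{0,\dots,0}_{k},\quad 1 .$$
There are $k$ factories, each with total capacity 3. Factory $i$ may produce only in the first and last periods of block $i$, and in the second period of block $i+1$.

Consider the following policy. Let $\rho_i$ be the unused capacity of factory $i$ at the end of block $i$, with $\rho_0=0$. In block $i$:

1. Produce $2-\rho_{i-1}$ in the first period.
2. Produce $(\xi_i+\rho_{i-1}-1)^+\le\rho_{i-1}$ in the second period. This leaves stock $L_i=(1-\rho_{i-1}-\xi_i)^+$, which is held for $k+1$ periods.
3. Produce $1-L_i$ in the last period.

Then $\rho_i=\rho_{i-1}+L_i\in[0,1]$. So the policy is feasible and $\sum_iL_i\le1$. Hence $\mathrm{OPT}\le2k+(k+1)$.

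Now take a feasible linear decision rule. If $\xi_1=\dots=\xi_{i-1}=1$, the first $i-1$ blocks exhaust factories $1,\dots,i-1$. Production in the second period of block $i$ is then zero for every $\xi_i$, so its coefficient on $\xi_i$ is zero.

The stock after that period therefore has coefficient $-1$ on $\xi_i$. It is nonnegative when $\xi_i=1$, so it is at least 1 when $\xi_i=0$. The scenario $\xi=0$ thus costs at least $k(k+1)$. Hence $\mathrm{LDR}/\mathrm{OPT}\ge k/3$, with $T=k(k+3)$.

### Part (b)

Put $\Gamma=T-k\ge2$, $n=\max(\Gamma+1,\lceil T/2\rceil)$, $m=T-n-1\ge1$ and $\epsilon=1/(3m)$. Then $nm=\Omega(kT)$. Let $V_{\min}=0$, $v=V_{\max}=Q_1=\Gamma+1$ and $\underline d=0$. The remaining data are:

| Periods | $\bar d_t$ | $p_t$ |
|---|---|---|
| first $n$ | $1$ | $0$ |
| middle $m$ | $\epsilon/m$ | $\Gamma/m$ |
| last | $\Gamma+1$ | $\epsilon$ |

One feasible rule produces $\frac1m\sum_{s\le n}d_s$ in each middle period, and replaces the middle demands in the last period.

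Take any feasible rule, and set the middle demands to zero. When $\sum_{s\le n}d_s\le1$, the budget allows both $d_T=0$ and $d_T=\Gamma+1$. This forces $\sum_tx_t=\sum_{s\le n}d_s$. Both sides are affine in $(d_1,\dots,d_n)$, so the identity holds for all values.

At zero demand it forces every $x_t$ to vanish. So in each middle period $x_t=\sum_{s\le n}y_{ts}d_s$, where the $y_{ts}$ are parameters of the rule.

Let $J\subset\{1,\dots,n\}$ have size $\Gamma$, and take demand 1 on $J$ and 0 elsewhere. Total production must be $\Gamma$, while the period capacities add up to $\Gamma+\epsilon$. Hence, for every middle period $t$,
$$\Gamma/m-\epsilon\le\sum_{s\in J}y_{ts}\le\Gamma/m .$$
Since $\Gamma<n$, exchanging one element of $J$ gives $|y_{ts}-y_{ts'}|\le\epsilon$ for all $s,s'\le n$. Therefore $y_{ts}\ge1/m-2\epsilon>0$ for all $nm$ pairs $(t,s)$. $\square$
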